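\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathscr V}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Lefschetz submanifolds and connectedness]
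{Submanifolds with ample normal bundle which obey the Lefschetz theorem
and violate the connectedness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The connectedness conjecture of Fulton and Hansen, for a submanifold $Y\subset X$ with ample
normal bundle, is known to fail for two reasons: $X$ may have \'etale coverings which are
trivial over $Y$, or divisors which miss $Y$. We show that excluding these does not save it.

Whenever $1\le k<n/2$, we construct a $k$-dimensional submanifold of a simply connected
projective $n$-fold which has ample normal bundle, meets every subvariety of complementary
dimension, and satisfies the Lefschetz theorem for homotopy groups. Yet it is not G3, the
connectedness theorem fails for it, and its complement has cohomological dimension $n-1$.
For curves, this happens even on a fourfold with cyclic Picard group.
\end{abstract}

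\maketitle

\section*{Introduction}

A subvariety $Y$ of a projective manifold $X$ is called G3 if every formal-rational function
along $Y$ comes from a rational function on $X$. Hironaka and Matsumura \cite{hm} proved that
the connected, positive-dimensional subvarieties of projective space have this property.
Its geometric counterpart is the connectedness theorem of Fulton and Hansen \cite{fh}.
They conjectured that the theorem depends only on the ampleness of the normal bundle: if
$\cN_{Y/X}$ is ample, and $f:Z\to X$ is a morphism from an irreducible projective variety with
$\dim f(Z)>\codim Y$, then $f^{-1}(Y)$ should be connected.

In this generality the conjecture has long been known to be false. In an example of Hartshorne
\cite[Chapter V]{ha}, an \'etale covering of $X$ becomes trivial over $Y$. There are also simply
connected examples, obtained by resolving quotients of projective space; in these, $Y$ misses the
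exceptional divisors (see \cite{bbi,bs,ba}). In both cases $Y$ lacks an obvious global feature of
complete intersections, topological in the first and numerical in the second.

This leaves the problem of whether the conjecture holds once such defects are excluded. It is
part of the problem of recognising the \emph{ample subvarieties} sought by Hartshorne \cite{ha}
and defined by Ottem \cite{ot}. In projective space they are recognised topologically: by the
work of Ogus \cite{og}, a submanifold is ample exactly when it satisfies the Lefschetz theorem
with rational coefficients (see \cite{ot}). We are not aware of an earlier answer for general
ambient manifolds.

We answer the problem in the negative, even under much stronger hypotheses. For all integers
with $1\le k<n/2$, we construct a simply connected projective $n$-fold $X$ and a $k$-dimensional
submanifold $Y$ such that:
\begin{itemize}
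\item[(i)] the normal bundle of $Y$ is a direct sum of very ample line bundles, $Y$ meets every
subvariety of dimension at least $n-k$, and $\pi_i(X,Y)=0$ for $i\le k$;
\item[(ii)] $Y$ is not G3, and its pre-image in a suitable irreducible branched covering of $X$
is disconnected.
\end{itemize}
For $k\ge3$, connectedness fails already for the intersection of $Y$ with an irreducible
\emph{subvariety}. The range $k<n/2$ is the complement of the one in which Hartshorne
conjectured that an ample normal bundle by itself implies G3.

The examples have a consequence for vector bundles. Halic \cite{hc} detects the splitting of a
bundle on the thickenings of $Y$, by lifting an endomorphism with distinct eigenvalues, provided
that the cohomological dimension of $X\sm Y$ is at most $n-2$. This hypothesis cannot be traded
for (i): our $X$ carries a \emph{simple} vector bundle which splits in a neighbourhood of $Y$.

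As in Hartshorne's example, $Y$ is the image of a complete intersection under an \'etale map
(Proposition \ref{prop:push}). What is new is the map. It is \emph{surjective but not proper},
so it can have degree greater than one although $X$ is simply connected, and it induces
isomorphisms of homotopy groups in degrees at most $n-2$. We obtain it in Section \ref{sct:group}
from a Frobenius group acting on a complete intersection of Fermat type. Its topology is
determined in Section \ref{sct:main}, by the method of Serre and Atiyah--Hirzebruch \cite{ah}
for approximating classifying spaces. The main result is Theorem \ref{thm:main}.

The last section considers restrictions on the ambient manifold. For curves, Voisin's self-map
\cite{vo} gives examples with $\Pic(X)\cong\ZZ$ (Theorem \ref{thm:pic}), and there are also
rational examples. We do not obtain examples of Picard number one with $\dim Y\ge2$.


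\section{The problem and the plan of the construction}\label{sct:setup}

\begin{notation}
We work over $\CC$. The letter $X$ denotes a smooth, irreducible, projective variety of
dimension $n$, and $Y\subsetneq X$ a smooth, irreducible, closed subvariety of dimension $k\ge1$.
We write $\hat X_Y$ for the formal completion of $X$ along $Y$, and $K(\hat X_Y)$ for its field
of formal-rational functions. Thus $Y$ is G3 if the inclusion $\CC(X)\subset K(\hat X_Y)$ is an
equality. The coherent cohomological dimension is denoted $\cd$.

Topological terms refer to the complex topology, and homology has integer coefficients.
A map is \emph{$m$-connected} if it induces bijections on $\pi_i$ for $i<m$, and a surjection
on $\pi_m$.
\end{notation}

We use the following classical facts. One always has $\cd(X\sm Y)\le n-1$, by Lichtenbaum's
theorem, and furthermore:
\begin{itemize}
\item[(F1)] If $\cd(X\sm Y)\le n-2$, then $\Gamma(X,\cF)\to\Gamma(\hat X_Y,\hat\cF)$ is
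bijective for every vector bundle $\cF$ on $X$ \cite[Theorem III.3.4]{ha}.
\item[(F2)] The inequality $\cd(X\sm Y)\le n-2$ holds if and only if $Y$ is G3 and meets every
prime divisor of $X$ \cite[Chapter V, \S2]{ha}.
\item[(F3)] The submanifold $Y$ is ample if and only if $\cN_{Y/X}$ is ample and
$\cd(X\sm Y)=n-k-1$ \cite[Theorem 5.4]{ot}.
\end{itemize}

\begin{definition}
We call $Y$ a \emph{Lefschetz submanifold} of $X$ if:
\begin{itemize}
\item[(L1)] the normal bundle $\cN_{Y/X}$ is ample;
\item[(L2)] $Y$ meets every closed subvariety of $X$ of dimension at least $n-k$;
\item[(L3)] the inclusion $Y\hookrightarrow X$ is $k$-connected.
\end{itemize}
\end{definition}

Smooth complete intersections of ample divisors satisfy these conditions. Note that (L3)
implies the Lefschetz theorem for homology and cohomology with any coefficients.

\begin{question}
Let $Y$ be a Lefschetz submanifold of a simply connected $X$. Is $Y$ ample? Is it at least G3?
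Does it satisfy the conclusion of the Fulton--Hansen conjecture?
\end{question}

One way to prove that the cohomological dimension is large is to read the splitting argument of
\cite[\S\S1--2]{hc} in the opposite direction.

\begin{lemma}\label{lm:end}
Let $\cV$ be a vector bundle of rank at least two on $X$, with $\End(\cV)=\CC$. If $\cV$ is a
direct sum of holomorphic line bundles on an analytic neighbourhood of $Y$, then
$\cd(X\sm Y)=n-1$.
\end{lemma}

\begin{proof}
Multiply the summands by pairwise distinct constants. The resulting endomorphism is algebraic on
each thickening of $Y$, by GAGA, so it defines a non-scalar endomorphism of $\hat\cV$ on
$\hat X_Y$. This does not come from $X$, and we apply (F1) to $\cV^\vee\otimes\cV$.
\end{proof}

\noindent\textbf{Plan.}\quad
The answer to all three questions is negative. The construction has two parts.
\begin{enumerate}
\item Let $U$ be a large open subset of a projective manifold, and let $\varphi:U\to X$ be
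\'etale of degree greater than one. We show that $\varphi$ embeds the general linear sections of
dimension $k<n/2$, and that their images are not G3.
\item We find such a $\varphi$ which is surjective and $(n-1)$-connected. These two properties
give (L2) and (L3).
\end{enumerate}


\section{Transplanting linear sections along \'etale maps}\label{sct:push}

Throughout this section, $X'\subset\PP^N$ is a second smooth, irreducible, projective $n$-fold,
$U\subset X'$ is a non-empty Zariski open subset, and
\[
\varphi:U\longrightarrow X
\]
is an \'etale morphism. Its degree is $\delta:=[\CC(X'):\CC(X)]$. We set
\[
\Sigma:=\{(u,v)\in U\times U\mid \varphi(u)=\varphi(v),\ u\ne v\}.
\]
Since $\varphi$ is \'etale, the diagonal is open in $U\times_XU$. Hence $\Sigma$ is closed in
$U\times U$, and both projections $\Sigma\to U$ are \'etale. If $\delta>1$, then $\Sigma$ is
non-empty, of pure dimension $n$.

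\begin{lemma}\label{lm:double}
Let $Z'$ be the intersection of $X'$ with $c$ general hyperplanes. Then
\[
\dim\bigl(\Sigma\cap(Z'\times Z')\bigr)\le n-2c.
\]
In particular, this set is empty if $2c>n$.
\end{lemma}

\begin{proof}
The hyperplanes through two distinct points form a space of dimension $N-2$. So the tuples
$(u,v,h_1,\dots,h_c)$, with $(u,v)\in\Sigma$ and $u,v\in h_j$ for all $j$, form a set of
dimension at most $n+c(N-2)$. Project it to the $cN$-dimensional space of tuples of hyperplanes.
\end{proof}

\begin{proposition}\label{prop:push}
Assume that $1\le k<n/2$, that $\codim(X'\sm U)>k$, and that $\delta>1$. Let $Y'$ be the
intersection of $X'$ with $n-k$ general hyperplanes. Then $Y'\subset U$, and $Y:=\varphi(Y')$
has the following properties.
\begin{itemize}
\item[(i)] The map $\varphi$ identifies $Y'$ with $Y$, and also their formal completions and
suitable analytic neighbourhoods. In particular, $\cN_{Y/X}\cong\cO_{Y'}(1)^{\oplus(n-k)}$.
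\item[(ii)] $[K(\hat X_Y):\CC(X)]=\delta$, so $Y$ is not G3.
\item[(iii)] $Y$ meets every irreducible closed subvariety $Z\subset X$ such that
$\dim Z\ge n-k$ and $Z\cap\varphi(U)\neq\emptyset$.
\item[(iv)] There is a finite, surjective morphism $f:\tilde X\to X$, with $\tilde X$ normal and
irreducible, such that $f^{-1}(Y)$ is disconnected.
\item[(v)] If $X'\sm U$ is finite and $k\ge3$, there is an irreducible closed subvariety
$Z\subset X$ of dimension $n-k+1$ such that $Y\cap Z$ is disconnected.
\end{itemize}
\end{proposition}

\begin{proof}
By Bertini's theorem, $Y'$ is smooth and irreducible. It misses $X'\sm U$ for dimension reasons.
We will use the following observation:
\begin{equation}\label{eq:meet}
\text{$Y'$ meets every Zariski closed subset of $U$ of dimension at least $n-k$.}
\end{equation}
Indeed, the closure of such a set meets the linear space which cuts out $Y'$, and the points of
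intersection lie in $Y'\subset U$.

(i) Lemma \ref{lm:double}, with $c=n-k$, shows that $\varphi$ is injective on $Y'$. As $Y'$ is
projective and $\varphi$ is \'etale, $\varphi|_{Y'}$ is a closed embedding, and it identifies all
the thickenings of $Y'$ with those of $Y$. Finally, a local biholomorphism which is injective on
a compact set is injective on a neighbourhood of that set.

(ii) The complement $X'\sm Y'$ is a union of $n-k$ affine open sets, so its cohomological
dimension is at most $n-k-1\le n-2$. By (F2), $Y'$ is G3 in $X'$. Now (i) gives an isomorphism
$K(\hat X_Y)\cong\CC(X')$ over $\CC(X)$.

(iii) The set $\varphi^{-1}(Z)$ is closed in $U$, non-empty, and \'etale over $Z$.
Apply \eqref{eq:meet}.

(iv) Let $f:\tilde X\to X$ be the normalisation of $X$ in $\CC(X')$. By Zariski's main theorem,
$U$ is an open subset of $\tilde X$ and $f|_U=\varphi$. The variety $\varphi^{-1}(Y)$ is smooth
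of pure dimension $k$, so $Y'$ is one of its connected components. Thus $Y'$ is open in
$f^{-1}(Y)$. It is also closed, being projective.

Suppose that $f^{-1}(Y)=Y'$. Then the fibre over a point $y\in Y$ is a single point, at which
$f$ is \'etale. As $f$ is finite, it is \'etale of degree one over a neighbourhood of $y$.
This contradicts $\delta>1$.

(v) Before choosing $Y'$, fix the intersection $Z'$ of $X'$ with $k-1$ general hyperplanes.
It is irreducible and contained in $U$, so $Z:=\varphi(Z')$ is an irreducible closed subvariety
of dimension $n-k+1$. We have
\[
\varphi^{-1}(Z)=Z'\cup Z'',\qquad Z'':=\pr_1\bigl(\Sigma\cap(U\times Z')\bigr).
\]
The set $Z''$ is closed in $U$, because $Z'$ is projective. It is non-empty, because the general
$Z'$ meets the non-empty open set $\pr_2(\Sigma)$. Since the projections of $\Sigma$ are \'etale,
$\dim Z''=n-k+1$. Moreover, Lemma \ref{lm:double} and $k\ge3$ give
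\[
\dim(Z'\cap Z'')\le n-2(k-1)<n-k.
\]
Hence the general $Y'$ misses $Z'\cap Z''$, while it meets both $Z'$ and $Z''$ by
\eqref{eq:meet}. Therefore $Y\cap Z\cong Y'\cap\varphi^{-1}(Z)$ is disconnected.
\end{proof}


\section{A Frobenius group and a surjective, non-proper \'etale map}\label{sct:group}

Fix $n\ge3$. Choose a prime $q\ge n+2$ and a prime $p\equiv1\pmod q$; by Dirichlet's theorem,
$p$ may be arbitrarily large. Let $a\in(\ZZ/p)^\times$ have order $q$, and let
$\varepsilon,\zeta\in\CC$ be roots of unity of orders $p$ and $q$, respectively.
On $V:=\CC^q$, with coordinates $x_i$ indexed by $i\in\ZZ/q$, consider the automorphisms
\[
(\alpha x)_i:=\varepsilon^{a^i}x_i,\qquad(\beta x)_i:=x_{i+1}.
\]
They satisfy $\beta\alpha\beta^{-1}=\alpha^a$, so they generate the non-abelian group
\[
G=K\rtimes H,\qquad K:=\langle\alpha\rangle\cong\ZZ/p,\qquad
H:=\langle\beta\rangle\cong\ZZ/q.
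\]
The subgroup $H$ is maximal and equal to its normaliser. Its $p$ conjugates cover $G\sm K$, and
hence generate $G$. The representation $V$ is irreducible: $K$ acts on the coordinate axes by
distinct characters, and $H$ permutes the axes transitively.

Put $c:=q-1-n\ge1$, and define $W\subset\PP^{q-1}$ by the equations
\begin{equation}\label{eq:W}
F_j(x):=\sum_{i\in\ZZ/q}\zeta^{ij}x_i^p=0,\qquad j=1,\dots,c.
\end{equation}
Since $F_j\circ\alpha=F_j$ and $F_j\circ\beta=\zeta^{-j}F_j$, the group $G$ acts on $W$.

\begin{lemma}\label{lm:W}
\begin{itemize}
\item[(i)] $W$ is a smooth complete intersection of dimension $n$. Hence its inclusion in
$\PP^{q-1}$ is $n$-connected, and $W$ is simply connected.
\item[(ii)] $K$ acts freely on $W$, and the fixed locus $\Phi:=W^H$ consists of $n+1$ points.
\item[(iii)] The set of points with non-trivial stabiliser in $G$ is $S:=G\cdot\Phi$, and the
natural map $(G/H)\times\Phi\to S$ is bijective.
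\end{itemize}
\end{lemma}

\begin{proof}
(i) Any $c$ of the $q$ vectors $(\zeta^{i},\zeta^{2i},\dots,\zeta^{ci})$ are linearly independent,
by Vandermonde's formula. So every point of $W$ has at least $c+1$ non-zero coordinates. At such
a point, the Jacobian matrix $(p\,\zeta^{ij}x_i^{p-1})$ has rank $c$. The remaining assertions
are the Lefschetz theorem.

(ii) A non-trivial element of $K$ has distinct eigenvalues on $V$. It fixes only the coordinate
points of $\PP^{q-1}$, and these are not on $W$. A non-trivial element of $H$ fixes precisely the
$q$ points $w_t:=[(\zeta^{ti})_i]$, with $t\in\ZZ/q$. As $p\equiv1\pmod q$, we have
$F_j(w_t)=\sum_i\zeta^{i(j+t)}$, which vanishes unless $t=-j$. So $q-c=n+1$ of these points lie
on $W$.

(iii) A non-trivial element with a fixed point on $W$ lies outside $K$, hence in a conjugate of
$H$. This gives the first claim. The stabiliser of a point of $\Phi$ contains $H$ but not $K$,
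so it equals $H$. Thus an element sending a point of $\Phi$ into $\Phi$ normalises $H$, and
therefore belongs to $H$.
\end{proof}

Consider the normal projective varieties $X_0':=W/H$ and $X_0:=W/G$, and the natural morphism
$\psi:X_0'\to X_0$, of degree $p$. The set $\Phi$ injects into both quotients. We identify it
with its images, outside of which $X_0'$ and $X_0$ are smooth. Let
\[
P:=(S\sm\Phi)/H\subset X_0',\qquad U_0:=X_0'\sm P.
\]
Then $P$ is a finite set of smooth points, and $\psi^{-1}(\Phi)=\Phi\sqcup P$.

If $w\in W$ is not in $S\sm\Phi$, its stabilisers in $G$ and in $H$ coincide. The complete local
rings of the two quotients at the images of $w$ are the invariants of these stabilisers in
$\hat\cO_{W,w}$, so they coincide too. Consequently
\begin{equation}\label{eq:psi}
\psi|_{U_0}:U_0\longrightarrow X_0\quad\text{is \'etale and surjective, and bijective over }\Phi.
\end{equation}

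By Hironaka's theorem, there is an ideal sheaf on $X_0$, co-supported on $\Phi$, whose blow-up
$X\to X_0$ is smooth. Pull this ideal back to $U_0$, extend it by the unit ideal across $P$, and
let $X'\to X_0'$ be the corresponding blow-up. We denote by $E\subset X$ and $E'\subset X'$ the
pre-images of $\Phi$. Blowing up commutes with \'etale base change, so
\[
U:=X'\sm P=U_0\times_{X_0}X.
\]
Let $\varphi:U\to X$ be the second projection.

\begin{proposition}\label{prop:phi}
The varieties $X$ and $X'$ are smooth, projective and simply connected. The morphism $\varphi$
is \'etale and surjective, has degree $p$, and maps $E'=\varphi^{-1}(E)$ isomorphically onto $E$.
\end{proposition}

\begin{proof}
The assertions about $\varphi$ follow from \eqref{eq:psi}. They imply that $U$ is smooth, and
$X'$ is smooth at $P$ as well.

By Armstrong's theorem \cite{ar}, the quotient of a simply connected manifold by a finite group
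is simply connected, provided that the group is generated by elements having fixed points.
This applies to both $G$ and $H$, because $\Phi\ne\emptyset$. Finally, resolving quotient
singularities does not change the fundamental group \cite[Theorem 7.8]{ko}.
\end{proof}

The representation $V$ is irreducible for $G$, but a sum of characters for $H$. This produces
the vector bundle required in Lemma \ref{lm:end}.

\begin{proposition}\label{prop:bundle}
There is a vector bundle $\cV$ of rank $q$ on $X$ such that $\End(\cV)=\CC$ and $\varphi^*\cV$
is a direct sum of holomorphic line bundles.
\end{proposition}

\begin{proof}
We have $X\sm E=(W\sm S)/G$ and $U\sm E'=(W\sm S)/H$, and both actions are free. Let
\[
\cV^\circ:=\bigl((W\sm S)\times V\bigr)/G.
\]
An endomorphism of $\cV^\circ$ is a $G$-equivariant holomorphic map $W\sm S\to\End(V)$.
It extends over the finite set $S$, so it is constant, and it is a scalar by Schur's lemma.

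The eigenspaces of $\beta$ give a decomposition
$\varphi^*\cV^\circ=\bigoplus_t\cL_t^\circ$ into algebraic line bundles on $U\sm E'$.
As $U$ is smooth, each $\cL_t^\circ$ extends to a line bundle $\cL_t$ on $U$.

The map $\varphi$ is injective on the compact set $E'$, hence on an analytic neighbourhood $T$
of it. Transport $\bigoplus_t\cL_t$ from $T$ to $\varphi(T)$, and glue it to $\cV^\circ$ over
$\varphi(T)\sm E$ by means of the decomposition above. We obtain a vector bundle $\cV$ on $X$,
which is algebraic by GAGA. By construction $\varphi^*\cV\cong\bigoplus_t\cL_t$, and
$\End(\cV)\subset\End(\cV^\circ)=\CC$.
\end{proof}


\section{The connectivity of $\varphi$ and the main result}\label{sct:main}

We keep the notation of Section \ref{sct:group}. Although $\varphi$ has degree $p$, this is
invisible in low-dimensional homology. The reason is that $G$ and $H$ have the same homology in
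a range which grows with $q$.

\begin{lemma}\label{lm:group}
The map $H_i(BH)\to H_i(BG)$ is an isomorphism for $i\le2q-2$.
\end{lemma}

\begin{proof}
Consider the Lyndon--Hochschild--Serre spectral sequence
$H_i\bigl(H,H_j(K)\bigr)\Rightarrow H_{i+j}(G)$. The group $H_j(K)$ is zero for even $j>0$. For
$j=2m-1$ it is $\ZZ/p$, and $\beta$ acts on it by multiplication with $a^m$. The terms with
$i,j>0$ vanish, because $p\neq q$. The terms with $i=0$ and $0<j<2q-1$ vanish, because
$a^m\ne1$ for $0<m<q$. So the projection $G\to H$ induces isomorphisms in degrees at most
$2q-2$, and the inclusion of $H$ is a section of this projection.
\end{proof}

\begin{lemma}\label{lm:quot}
The map $\psi_*:H_i(X_0',\Phi)\to H_i(X_0,\Phi)$ is an isomorphism for $i<n$.
\end{lemma}

\begin{proof}
For $\Gamma\in\{H,G\}$ and a $\Gamma$-space $A$, write $A_\Gamma:=EG\times_\Gamma A$, and take
$B\Gamma=EG/\Gamma$. The line bundle $\cO_W(-1)$ is $G$-linearised, so it descends to $W_G$.
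A classifying map for it gives a commutative square
\[
\begin{array}{ccc}
W_H&\longrightarrow&BH\times\CC\PP^\infty\\[.5ex]
\big\downarrow&&\big\downarrow\\[.5ex]
W_G&\longrightarrow&BG\times\CC\PP^\infty.
\end{array}
\]
Each row is a map of fibrations over $B\Gamma$. On a fibre it is homotopic to the inclusion
$W\subset\PP^{q-1}\subset\CC\PP^\infty$, which is $n$-connected by Lemma \ref{lm:W}(i).
So the rows are $n$-connected, and induce isomorphisms on $H_i$ for $i<n$. The right-hand arrow
does the same, by Lemma \ref{lm:group} and the K\"unneth formula. Therefore so does
$W_H\to W_G$.

By Lemma \ref{lm:W}(iii), this last map restricts to a homeomorphism
$\Phi_H=BH\times\Phi\to S_G$. The five lemma yields
\[
H_i(W_H,\Phi_H)\xrightarrow{\ \cong\ }H_i(W_G,S_G),\qquad i<n.
\]
Now $H$ acts freely on $W\sm\Phi$, and $G$ acts freely on $W\sm S$. Hence the projections to the
orbit spaces identify the two sides with $H_i(X_0',\Phi)$ and $H_i(X_0,\Phi)$, and the map
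with $\psi_*$.
\end{proof}

\begin{proposition}\label{prop:conn}
The map $\varphi:U\to X$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
Consider the commutative diagram
\[
\begin{array}{ccc}
H_i(U,E')&\longrightarrow&H_i(X_0',\Phi)\\[.5ex]
{\scriptstyle\varphi_*}\big\downarrow\phantom{\scriptstyle\varphi_*}&&
\phantom{\scriptstyle\psi_*}\big\downarrow{\scriptstyle\psi_*}\\[.5ex]
H_i(X,E)&\longrightarrow&H_i(X_0,\Phi).
\end{array}
\]
The lower arrow is an isomorphism, since collapsing $E$ in $X$ and collapsing $\Phi$ in $X_0$
give the same space. Likewise $H_i(X',E')\cong H_i(X_0',\Phi)$. Removing the finite set $P$ from
the manifold $X'$ does not affect homology in degrees at most $2n-2$, so the upper arrow is an
isomorphism in this range. By Lemma \ref{lm:quot}, the left-hand arrow is an isomorphism for
$i<n$.

Since $E'\to E$ is an isomorphism, the five lemma shows that $H_i(U)\to H_i(X)$ is bijective for
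$i\le n-2$ and surjective for $i=n-1$. Both $X$ and $U=X'\sm P$ are simply connected, by
Proposition \ref{prop:phi}. Whitehead's theorem finishes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k,n$ be integers with $1\le k<n/2$. There is a simply connected, projective manifold $X$ of
dimension $n$, containing a Lefschetz submanifold $Y$ of dimension $k$, with the following
properties.
\begin{itemize}
\item[(i)] The normal bundle of $Y$ is a direct sum of very ample line bundles.
\item[(ii)] $Y$ is not G3. The degree $[K(\hat X_Y):\CC(X)]$ is a prime, which can be taken
arbitrarily large.
\item[(iii)] The pre-image of $Y$ under some finite, surjective morphism from a normal,
irreducible variety is disconnected.
\item[(iv)] If $k\ge3$, there is an irreducible subvariety $Z\subset X$ with
$\dim Y+\dim Z=n+1$, such that $Y\cap Z$ is disconnected.
\item[(v)] Some simple vector bundle of rank greater than one on $X$ splits in an analytic
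neighbourhood of $Y$.
\item[(vi)] $\cd(X\sm Y)=n-1$. In particular, $Y$ is not ample.
\end{itemize}
\end{theorem}

\begin{proof}
The hypothesis forces $n\ge3$. Take the map $\varphi:U\to X$ of Proposition \ref{prop:phi},
embed $X'$ in a projective space, and let $Y=\varphi(Y')$ be given by Proposition
\ref{prop:push}. That proposition applies, since $X'\sm U$ is finite and $\delta=p$. It gives
(i)--(iv), and so (L1). It also gives (L2), because $\varphi$ is surjective.

We check (L3). The inclusion $Y'\subset X'$ is $k$-connected, by the Lefschetz theorem, and
$U\subset X'$ is $(2n-1)$-connected. Hence $Y'\subset U$ is $k$-connected. Under the isomorphism
$Y'\cong Y$, the inclusion $Y\subset X$ is the composition of $Y'\subset U$ with $\varphi$.
It is therefore $k$-connected, by Proposition \ref{prop:conn}.

The map $\varphi$ identifies a neighbourhood of $Y'$ with a neighbourhood of $Y$, so the bundle
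of Proposition \ref{prop:bundle} satisfies (v). Finally, (vi) follows from Lemma \ref{lm:end}
and (F3).
\end{proof}

\begin{remark}
(i) An effective divisor with ample normal bundle becomes ample after a birational modification
away from it \cite[Chapter III, \S4]{ha}. No such repair is possible here. The G3 property
depends only on a Zariski neighbourhood of $Y$, so by (F2) and (F3), $Y$ is not ample in any
smooth projective model of $X$ which is isomorphic to $X$ near $Y$.

(ii) For $k\ge3$, condition (L3) and the exponential sequence show that $\Pic(X)\to\Pic(Y)$ is
an isomorphism. So the line bundles into which $\cV|_Y$ splits all extend to $X$, although the
splitting does not.
\end{remark}


\section{Special ambient manifolds (Does a cyclic Picard group help?)}\label{sct:special}

The manifolds of Theorem \ref{thm:main} contain exceptional divisors. Although $Y$ meets all of
them, one may suspect that they cause the phenomenon. For curves, at least, this is not so.

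\begin{lemma}\label{lm:cy}
Let $X',X$ be projective $n$-folds with trivial canonical bundle. A dominant rational map
$X'\dashrightarrow X$ is \'etale on its domain of definition.
\end{lemma}

\begin{proof}
The complement of the domain has codimension at least two. So the pull-back of a volume form
on $X$ extends to a non-zero holomorphic $n$-form on $X'$, and such a form vanishes nowhere.
\end{proof}

\begin{theorem}\label{thm:pic}
Let $X$ be the variety of lines on a very general cubic fourfold. It is a simply connected,
projective fourfold with $\Pic(X)\cong\ZZ$. For every $m\ge1$, it contains a smooth curve $Y_m$
with ample normal bundle, such that
\[
[K(\hat X_{Y_m}):\CC(X)]=16^m\qquad\text{and}\qquad\cd(X\sm Y_m)=3.
\]
The curve $Y_m$ is a Lefschetz submanifold, and its pre-image in some irreducible branched
covering of $X$ is disconnected.
\end{theorem}

\begin{proof}
By Beauville and Donagi \cite{bd}, $X$ is a smooth, simply connected fourfold with trivial
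canonical bundle, and its Picard group is cyclic for a very general cubic. Voisin \cite{vo}
constructed a dominant rational self-map of $X$ of degree $16$: it sends a general line to the
residual line in the plane tangent to the cubic along it.

The $m$-th iterate has degree $16^m$. By Lemma \ref{lm:cy}, it is defined and \'etale outside a
subset of codimension at least two. We apply Proposition \ref{prop:push}, with $X'=X$, $n=4$ and
$k=1$, and then (F2). Condition (L2) holds because every prime divisor of $X$ is ample, and (L3)
because $X$ is simply connected.
\end{proof}

Thus the degree of the field of formal-rational functions is unbounded even on a fixed, simply
connected manifold of Picard number one. Rationality of the ambient space does not help either.

\begin{example}
Let $B\to\PP^1$ be the rational elliptic surface defined by a general pencil of plane cubics,
and let $B^\circ$ be the complement of the twelve nodes of its singular fibres. After the choice
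of a section, $B^\circ$ is a smooth, commutative group scheme over $\PP^1$, whose fibres are
elliptic curves or copies of $\CC^\times$. Multiplication by $m\ge2$ is a surjective, \'etale
self-map of $B^\circ$, of degree $m^2$.

For $n\ge3$, take $X'=X=B\times\PP^{n-2}$, $U=B^\circ\times\PP^{n-2}$ and
$\varphi=[m]\times\mathrm{id}$. The complement of $\varphi(U)=U$ has codimension two, so it
contains no divisor. Proposition \ref{prop:push} yields a curve in the rational $n$-fold $X$
which is a Lefschetz submanifold and is not G3.
\end{example}

\begin{remark}
Two cases are beyond the reach of these constructions. We do not know whether Theorem
\ref{thm:pic} has an analogue with $\dim Y\ge2$. Also, for $k\ge n/2$, Lemma \ref{lm:double} no
longer excludes double points of $\varphi|_{Y'}$, so our results say nothing about the range of
Hartshorne's conjecture.
\end{remark}


\begin{thebibliography}{99}

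\bibitem{ar} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous
group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 299--301.

\bibitem{ah} M.~F.~Atiyah, F.~Hirzebruch, \emph{Analytic cycles on complex manifolds},
Topology \textbf{1} (1962), 25--45.

\bibitem{ba} L.~B\u adescu, \emph{Projective Geometry and Formal Geometry}, Birkh\"auser, 2004.

\bibitem{bbi} L.~B\u adescu, M.~Beltrametti, P.~Ionescu, \emph{Almost-lines and quasi-lines on
projective manifolds}, in: Complex Analysis and Algebraic Geometry, de Gruyter, 2000, 1--27.

\bibitem{bs} L.~B\u adescu, M.~Schneider, \emph{Formal functions, connectivity and homogeneous
spaces}, in: Algebraic Geometry, A Volume in Memory of Paolo Francia, de Gruyter, 2002, 1--23.

\bibitem{bd} A.~Beauville, R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique
de dimension $4$}, C. R. Acad. Sci. Paris S\'er. I \textbf{301} (1985), 703--706.

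\bibitem{fh} W.~Fulton, J.~Hansen, \emph{A connectedness theorem for projective varieties, with
applications to intersections and singularities of mappings}, Ann. of Math. \textbf{110} (1979),
159--166.

\bibitem{hc} M.~Halic, \emph{Vector bundles on projective varieties whose restrictions to ample
subvarieties split}, arXiv preprint, 2014.

\bibitem{ha} R.~Hartshorne, \emph{Ample Subvarieties of Algebraic Varieties},
Lecture Notes in Math. 156, Springer, 1970.

\bibitem{hm} H.~Hironaka, H.~Matsumura, \emph{Formal functions and formal embeddings},
J. Math. Soc. Japan \textbf{20} (1968), 52--82.

\bibitem{ko} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties},
Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{og} A.~Ogus, \emph{Local cohomological dimension of algebraic varieties},
Ann. of Math. \textbf{98} (1973), 327--365.

\bibitem{ot} J.~C.~Ottem, \emph{Ample subvarieties and $q$-ample divisors},
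Adv. Math. \textbf{229} (2012), 2868--2887.

\bibitem{vo} C.~Voisin, \emph{Intrinsic pseudo-volume forms and $K$-correspondences},
in: The Fano Conference, Univ. Torino, 2004, 761--792.

\end{thebibliography}

\end{document}
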